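\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremIntro}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ddb}{i\partial\overline{\partial}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\YM}{\mathrm{YM}}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1:} #2\par\smallskip}

\title{Continuity of HYM Connections \\ with Respect to the K\"ahler Potential}
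\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\omega$ and $\omega+\ddb\varphi$ be K\"ahler metrics on a compact $n$-fold. We prove that the squared $L^2$ distance between the two Hermitian Yang--Mills connections of a polystable bundle is at most $n+1$ times the Yang--Mills energy times the oscillation of $\varphi$. The distance may be measured with any metric lying below both. The constant is topological and no derivative of $\varphi$ appears, so the estimate is uniform over the moduli space, through bubbling, and up to the walls of the stable cone. The exponent is optimal.

We also bound the Hermitian--Einstein metric of a stable bundle by the oscillation of the potential, with no assumption on the volume form. As applications, Uhlenbeck compactness and convergence to the graded object at a wall extend to families of K\"ahler metrics of which only the potentials converge.
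\end{abstract}

\section{Introduction}

By the Kobayashi--Hitchin correspondence \cite{Don85,UY}, a slope polystable holomorphic vector bundle $\E$ on a compact K\"ahler manifold $(X,\omega)$ carries a Hermitian Yang--Mills (HYM) connection $\nabla_\omega$, unique up to unitary gauge transformations. Its existence depends only on the class $[\omega]$, whereas the connection depends on the form $\omega$. This paper is about how much of $\omega$ the connection sees.

The coefficients of the HYM equation are those of $\omega$, so one expects to need control of $\omega$ as a tensor. This is what the implicit function theorem uses, and so do the wall-crossing theorems of Clarke--Tipler \cite{CT}, Delloque \cite{Del} and Klemyatin \cite{Kle}. However, the K\"ahler metrics given by Monge--Amp\`ere equations or by approximation often come only with uniform estimates on their potentials, which is two derivatives less. We show that this is enough.

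Let $n=\dim X\geq2$ and let $r$ be the rank of $\E$. For a positive $(1,1)$-form $\chi$, set $\Theta_\chi=\chi^{n-1}/(n-1)!$ and $\Vol_\chi=\chi^n/n!$. A Hermitian metric $h$ on $\E$ is \emph{Hermitian--Einstein} for $\omega$, and its Chern connection is \emph{$\omega$-HYM}, if
\[
iF_h\wedge\Theta_\omega=\lambda\,\Vol_\omega\,\Id
\]
for a constant $\lambda$, which is determined by $c_1(\E)$, $r$ and $[\omega]$. With $V=\int_X\Vol_\omega$, the energy of this connection is the topological quantity
\[
\YM=\int_X|F_h|^2\,\Vol_\omega=4\pi^2\bigl(2c_2(\E)-c_1(\E)^2\bigr)\cup\frac{[\omega]^{n-2}}{(n-2)!}+r\lambda^2V.
\]
We write $d_\chi$ for the $L^2$ distance between unitary connections modulo unitary gauge transformations, computed with $\chi$. We set $\osc\varphi=\sup\varphi-\inf\varphi$. Our main result is the following (Theorem \ref{THE:universal} and Corollary \ref{COR:surfaces} below).

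\begin{theoremIntro}\label{THE:1}
Let $\omega$ and $\omega'=\omega+\ddb\varphi$ be K\"ahler metrics on $X$ and let $\E$ be a $[\omega]$-polystable bundle. For every positive $(1,1)$-form $\chi$ with $\chi\leq\omega$ and $\chi\leq\omega'$,
\[
d_\chi(\nabla_\omega,\nabla_{\omega'})^2\leq(n+1)\,\YM\,\osc\varphi.
\]
If $n=2$, then moreover $d_{\omega+\omega'}(\nabla_\omega,\nabla_{\omega'})^2\leq\frac32\,\YM\,\osc\varphi$.
\end{theoremIntro}

There is no smallness assumption. The right-hand side involves neither the holomorphic structure of $\E$, nor its distance to instability, nor any Riemannian invariant of $X$. Thus the canonical bijection between the moduli spaces of $\omega$-HYM and $\omega'$-HYM connections on a given smooth bundle moves every point by at most $\sqrt{(n+1)\YM\osc\varphi}$, although these spaces are in general singular and non-compact.

Proposition \ref{PRO:optimal} shows that the form of this statement is sharp. The exponent cannot be improved, and the oscillation cannot be replaced by an $L^p$ norm with $p<\infty$. The stronger statement for surfaces is false on threefolds.

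If the constants may depend on $\omega$ and $\E$, we can measure with $\omega'$ itself, and we can control the Hermitian--Einstein metric too (Theorems \ref{THE:own} and \ref{THE:coercive} and Corollary \ref{COR:sup} below). Throughout, $C_n$ denotes a constant that depends only on $n$.

\begin{theoremIntro}\label{THE:2}
Let $h$ be a Hermitian--Einstein metric on $\E$ for $\omega$, and let $\omega'=\omega+\ddb\varphi$ be any K\"ahler metric in $[\omega]$.
\begin{enumerate}
\item We have $d_{\omega'}(\nabla_\omega,\nabla_{\omega'})^2\leq C_nV\sup_X|F_h|^2_\omega\,\osc\varphi$.
\item Assume that $\E$ is stable and $r\geq2$. Let $he^s$, with $\tr s=0$, be conformal to the Hermitian--Einstein metric for $\omega'$. Then
\[
\int_X\min(|s|,|s|^2)\,\Vol_{\omega'}\leq C\osc\varphi,
\]
where $C$ depends only on $\omega$ and $\E$.
\item If in addition $A^{-1}\omega^n\leq\omega'^n\leq A\omega^n$ and $\osc\varphi\leq1$, then $\sup_X|s|\leq C(\osc\varphi)^\alpha$, where $C$ and $\alpha>0$ depend only on $\omega$, $\E$ and $A$.
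\end{enumerate}
\end{theoremIntro}

We now let the class vary. Choose smooth real $(1,1)$-forms $\gamma_a$ that represent the classes $a\in H^{1,1}(X,\R)$ and depend linearly on $a$. By the $\partial\dbar$-lemma, the formula
\[
\|\gamma_a+\ddb\varphi\|_*=|a|+\osc\varphi
\]
defines a norm on closed real $(1,1)$-forms. A semi-stable bundle is called \emph{sufficiently smooth} if the graded object $\Gr(\E)$ of a Jordan--H\"older filtration is locally free. The next two results are proved in Section \ref{SEC:walls}.

\begin{theoremIntro}\label{THE:3}
Let $\omega_0$ be a K\"ahler metric. Let $\E$ be semi-stable and sufficiently smooth for $[\omega_0]$, and stable for some K\"ahler class. There are $\eta,C>0$ with the following property. Let $\omega$ be any K\"ahler metric such that $|[\omega]-[\omega_0]|<\eta$ and $\E$ is $[\omega]$-semi-stable. Then the HYM connections $\nabla_\omega$ on $\Gr_{[\omega]}(\E)$ and $\nabla_{\omega_0}$ on $\Gr_{[\omega_0]}(\E)$ satisfy
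\[
d_\omega(\nabla_\omega,\nabla_{\omega_0})^2\leq C\,\|\omega-\omega_0\|_*.
\]
\end{theoremIntro}

We say that connections \emph{converge on an open set $U$} if, on each relatively compact open subset of $U$, they converge in $L^2$ after applying bundle isometries.

\begin{theoremIntro}\label{THE:4}
Let $\omega_0$ be a K\"ahler metric and let $c>0$.
\begin{enumerate}
\item Let $\omega_k=\omega_0+\ddb\varphi_k\geq c\omega_0$ with $\osc\varphi_k\to0$. Let $\nabla_k$ be $\omega_k$-HYM connections on a fixed Hermitian bundle, with arbitrary holomorphic structures. Then a subsequence converges to an $\omega_0$-HYM connection $\nabla_\infty$, outside a closed set of finite $(2n-4)$-dimensional Hausdorff measure. Moreover, as currents,
\[
\tr(F_{\nabla_k}\wedge F_{\nabla_k})\longrightarrow\tr(F_{\nabla_\infty}\wedge F_{\nabla_\infty})+8\pi^2[Z],
\]
where $Z$ is an effective analytic cycle of codimension two.
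\item Let $\omega_0+\gamma$ be K\"ahler and let $\E$ be $[\omega_0+t\gamma]$-stable for $0<t\leq1$. Let $\omega_t=\omega_0+t\gamma+\ddb\varphi_t\geq c\omega_0$ with $\osc\varphi_t\to0$ as $t\to0$. Then, along a sequence $t_k\to0$, the connections $\nabla_{\omega_t}$ converge outside a proper analytic subset to an $\omega_0$-HYM connection on $\Gr_{[\omega_0]}(\E)^{\vee\vee}$.
\end{enumerate}
\end{theoremIntro}

Delloque \cite[Theorem 3]{Del} bounds $\nabla_\omega-\nabla_{\omega_0}$ in strong norms, for balanced metrics that are close to $\omega_0$ as tensors. Theorem \ref{THE:3} extends his square-root estimate, in $L^2$, to all K\"ahler metrics in the nearby classes. When $\varphi_k=0$, Theorem \ref{THE:4}(1) is the compactness theorem of Uhlenbeck, Nakajima \cite{Nak} and Tian \cite{Tian}. Theorem \ref{THE:4}(2) is due to Klemyatin \cite{Kle} for metrics that converge uniformly with bounded curvature. We use these results for smooth families of metrics. They do not apply directly in our setting, where the metrics need not be bounded above and the usual monotonicity formula and $\varepsilon$-regularity theorem give no uniform control.

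A priori estimates for Hermitian--Einstein metrics under degenerating K\"ahler metrics appear in \cite{CGNPPW,Jin}. They use control of the volume forms, in the manner of Guo--Phong--Song--Sturm \cite{GPSS}. Theorem \ref{THE:2}(2) needs none.

The method starts from a classical fact: the derivative of Donaldson's functional with respect to the K\"ahler potential is given by $\tr(F\wedge F)\wedge\omega^{n-2}$. Donaldson combined it with the sign of this form and with his heat flow in order to pass to a hyperplane section \cite{Don85,Don87}. Section \ref{SEC:fixed} adapts that argument. The same fact underlies the K\"ahler--Yang--Mills equations \cite{AGG,PY}. To prove Theorem \ref{THE:1}, we differentiate once more along the affine segment of potentials. The derivative of $\int_X\varphi\,|F|^2\Vol$ is essentially a negative multiple of the squared speed of the connection. In dimension at least three there is an error term containing $\ddb\varphi$, and the positivity of the two endpoints is enough to control it. We also use multipolarisations \cite{GT}, whose gauge theory was studied by Chen and Wentworth \cite{CW}.

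For general balanced or Gauduchon metrics we obtain only Proposition \ref{PRO:gauduchon}, whose right-hand side is not topological. We do not treat convergence of potentials in the energy topology, which is a natural next question.

\section{Generalities about connections and Donaldson's functional}

In what follows, $X$ is a compact connected complex manifold, and all metrics are smooth.

\subsection{The distance between connections}

Let $\Theta$ be a positive $(n-1,n-1)$-form. It is \emph{balanced} if $d\Theta=0$ and \emph{Gauduchon} if $\partial\dbar\Theta=0$. Given a metric $h$ on $\E$ and an $\End\E$-valued $(1,0)$-form $b$, we set
\[
\|b\|_\Theta^2=\|b^*\|^2_\Theta=\int_Xi\tr(b\wedge b^*)\wedge\Theta,\qquad\|b-b^*\|_\Theta^2=2\|b\|_\Theta^2.
\]
For $\Theta=\Theta_\chi$, this is the usual $L^2$ norm of $\chi$. If $\nabla$ and $\nabla'$ are unitary for $h$ and $h'$, we define
\[
d_\Theta(\nabla,\nabla')=\inf_g\|g\circ\nabla'\circ g^{-1}-\nabla\|_\Theta,
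\]
where $g$ runs over the smooth isometries from $h'$ to $h$. This quantity is symmetric, satisfies the triangle inequality, and increases with $\Theta$. We write $d_\chi=d_{\Theta_\chi}$.

Let $\nabla_h=\partial_h+\dbar$ be the Chern connection of $h$. For a real function $u$, the choice $g=e^{u/2}$ gives
\begin{equation}\label{EQ:conformal}
d_\Theta(\nabla_h,\nabla_{he^u})^2\leq\frac r2\int_Xi\partial u\wedge\dbar u\wedge\Theta.
\end{equation}
Equality holds for a line bundle and a K\"ahler metric. Indeed, gauge transformations then add closed forms, and these are orthogonal to $\partial u-\dbar u$.

\subsection{Primitive curvature}

Fix a closed real $(1,1)$-form $\theta$ and set
\[
G_h=iF_h-\theta\,\Id,\qquad\rho_h=-\tr(G_h\wedge G_h).
\]
The form $\rho_h$ is closed and its class does not depend on $h$. We call $h$ \emph{$\Theta$-primitive} if $G_h\wedge\Theta=0$. Up to a conformal change of $h$, the following statement is the theorem of Donaldson, Uhlenbeck--Yau and Li--Yau \cite{LY,LT}.

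\begin{proposition}\label{PRO:KH}
If $\Theta$ is balanced, $\E$ is $[\Theta]$-polystable and $\int_X\tr G_h\wedge\Theta=0$, then $\E$ has a $\Theta$-primitive metric.
\end{proposition}

Let $\omega$ be K\"ahler. At a point where $\omega=i\sum dz_a\wedge d\bar z_a$ and $G_h=i\sum G_{ab}\,dz_a\wedge d\bar z_b$, we have
\begin{equation}\label{EQ:lubke}
\rho_h\wedge\frac{\omega^{n-2}}{(n-2)!}=\Bigl(\sum_{a,b}|G_{ab}|^2-\Bigl|\sum_aG_{aa}\Bigr|^2\Bigr)\Vol_\omega.
\end{equation}
Take $\theta=\lambda\omega/n$, and let $h'$ be Hermitian--Einstein for $\omega'=\omega+\ddb\varphi$. Then $k'=h'e^{\lambda\varphi/n}$ is $\Theta_{\omega'}$-primitive, because
\begin{equation}\label{EQ:twist}
G_{k'}=iF_{h'}-\frac\lambda n\,\omega'\,\Id.
\end{equation}
By (\ref{EQ:lubke}), the number $Y=\int_X|G_{k'}|^2_{\omega'}\Vol_{\omega'}$ does not depend on $\varphi$, and
\[
\YM=Y+Y_0,\qquad Y_0=\frac{r\lambda^2V}n.
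\]

We also need a mixed version of (\ref{EQ:lubke}), as in \cite{CW}.

\begin{lemma}\label{LEM:HR}
Let $\Omega$ be a positive multiple of a product of $n-2$ positive $(1,1)$-forms, and let $\chi$ be a positive $(1,1)$-form. Define a Hermitian endomorphism $K$ by $G_h\wedge\Omega\wedge\chi=K\,\Omega\wedge\chi^2$. Then
\[
\rho_h\wedge\Omega\geq-|K|^2\,\Omega\wedge\chi^2.
\]
\end{lemma}
\begin{proof}
By the mixed Hodge--Riemann relations \cite{Tim}, a real $(1,1)$-form $\beta$ with $\beta\wedge\Omega\wedge\chi=0$ satisfies $\beta^2\wedge\Omega\leq0$. Apply this to the components of $G_h-K\chi$ in an orthonormal basis of Hermitian endomorphisms, and add the results.
\end{proof}

\subsection{Donaldson's functional and its variations}

Along a path of metrics with $v=h^{-1}\dot h$, the derivative of $\nabla_h$ is $\partial_hv$. By the Bianchi identity,
\begin{equation}\label{EQ:variation}
\dot G=i\dbar\partial_hv,\qquad\dot\rho=2\,\ddb\tr(vG).
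\end{equation}
We have $\tr(v\,i\dbar\partial_hv)=\frac i2\dbar\partial\tr(v^2)+i\tr(\partial_hv\wedge\dbar v)$. Hence, when $\Theta$ is Gauduchon,
\begin{equation}\label{EQ:parts}
\int_X\tr(v\dot G)\wedge\Theta=\|\partial_hv\|_\Theta^2=\|\dbar v\|_\Theta^2.
\end{equation}
For $h'=he^s$, that is $h'=h(e^s\cdot,\cdot)$, we define
\[
R(h',h)=\int_0^1\tr(s\,G_{he^{\tau s}})\,d\tau,\qquad M_\Theta(h',h)=\int_XR(h',h)\wedge\Theta.
\]
Then $R(h,h')=-R(h',h)$, and (\ref{EQ:variation}) gives
\begin{equation}\label{EQ:BC}
\rho_{h'}-\rho_h=2\,\ddb R(h',h).
\end{equation}
When $\Theta$ is balanced, $M_\Theta$ is Donaldson's functional. It satisfies $M_\Theta(h'',h)=M_\Theta(h'',h')+M_\Theta(h',h)$, and its derivative along any path is $\int_X\tr(vG)\wedge\Theta$. See \cite{Don85} or \cite[Chapter VI]{Kob}.

\begin{lemma}\label{LEM:distance}
Let $\Theta$ be Gauduchon, let $h$ be $\Theta$-primitive and let $h'=he^s$. Set $\psi(x)=(e^x-1-x)/x^2$. In a pointwise orthonormal eigenbasis of $s$, with eigenvalues $s_a$, write $\dbar s=(\beta_{ab})$. Then
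\begin{equation}\label{EQ:donaldson}
M_\Theta(h',h)=\int_X\sum_{a,b}\psi(s_a-s_b)\,i\overline{\beta_{ab}}\wedge\beta_{ab}\wedge\Theta,
\end{equation}
and
\[
\|e^{s/2}\circ\nabla_{h'}\circ e^{-s/2}-\nabla_h\|^2_\Theta\leq2M_\Theta(h',h).
\]
\end{lemma}
\begin{proof}
The first formula is Donaldson's. By (\ref{EQ:parts}) and Taylor's formula,
\[
M_\Theta(h',h)=\int_0^1(1-\tau)\,\|e^{\tau s/2}(\dbar s)e^{-\tau s/2}\|_\Theta^2\,d\tau,
\]
where the norm is that of $h$. It remains to note that $\int_0^1(1-\tau)e^{\tau x}d\tau=\psi(x)$.

The $(0,1)$-part of the difference of the connections is $-(\dbar e^{s/2})e^{-s/2}$. Its entries are $-\beta_{ab}(e^{x/2}-1)/x$ with $x=s_a-s_b$. The inequality therefore follows from
\[
e^x-1-x-(e^{x/2}-1)^2=2\bigl(e^{x/2}-1-x/2\bigr)\geq0.\qedhere
\]
\end{proof}

In particular, for balanced $\Theta$, a $\Theta$-primitive metric minimises Donaldson's functional.

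\section{Estimates with topological constants}

\subsection{The length of a path of HYM connections}

We prove the first part of Theorem \ref{THE:1}, together with an estimate for the Chern--Weil forms.

\begin{theorem}\label{THE:universal}
Let $\omega$ and $\omega'=\omega+\ddb\varphi$ be K\"ahler metrics lying above a positive $(1,1)$-form $\chi$. Let $\E$ be $[\omega]$-polystable. Then
\[
d_\chi(\nabla_\omega,\nabla_{\omega'})^2\leq(n+1)\,\YM\,\osc\varphi.
\]
Moreover, for every smooth $(n-2,n-2)$-form $\zeta$, the curvatures $F$ and $F'$ of these connections satisfy
\begin{equation}\label{EQ:flat}
\Bigl|\int_X\zeta\wedge\bigl(\tr(F'\wedge F')-\tr(F\wedge F)\bigr)\Bigr|\leq C_n\,\YM\,\sqrt{\osc\varphi}\;\sup_X|d\zeta|_\chi.
\end{equation}
\end{theorem}
\begin{proof}
Let $\delta=\osc\varphi$, and add a constant to $\varphi$ so that $|\varphi|\leq\delta/2$. For $0\leq t\leq1$, set
\[
\gamma=\ddb\varphi,\qquad\omega_t=\omega+t\gamma,\qquad\Theta_t=\Theta_{\omega_t}.
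\]
There are Hermitian--Einstein metrics $h_t$ for $\omega_t$ that depend smoothly on $t$. On each stable summand of $\E$, this follows from the implicit function theorem and uniqueness up to scale, and we take the direct sum. We write $\partial_t=\partial_{h_t}$, and $\|\cdot\|_t$ for the $L^2$ norm of $\omega_t$ and $h_t$.

Take $\theta=\lambda\omega/n$ and $k_t=h_te^{\lambda t\varphi/n}$. Write $G_t=G_{k_t}$, $\rho_t=\rho_{k_t}$ and $w_t=k_t^{-1}\dot k_t$. The metrics $h_t$ and $k_t$ induce the same norm and connection on $\End\E$. By (\ref{EQ:twist}), $G_t\wedge\Theta_t=0$. Consider the function
\[
f(t)=\int_X\varphi\,\rho_t\wedge\frac{\omega_t^{n-2}}{(n-2)!}=\int_X\varphi\,|G_t|^2_{\omega_t}\Vol_{\omega_t}.
\]
It satisfies $|f|\leq\delta Y/2$.

\step{1}{The derivative of $f$.}
Differentiating $G_t\wedge\Theta_t=0$ gives $G_t\wedge\dot\Theta_t=-\dot G_t\wedge\Theta_t$, where $\dot\Theta_t=\gamma\wedge\omega_t^{n-2}/(n-2)!$. By (\ref{EQ:variation}), Stokes' formula and (\ref{EQ:parts}),
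\[
\int_X\varphi\,\dot\rho_t\wedge\frac{\omega_t^{n-2}}{(n-2)!}
=2\int_X\tr(w_tG_t)\wedge\dot\Theta_t
=-2\int_X\tr(w_t\dot G_t)\wedge\Theta_t
=-2\|\partial_tw_t\|_t^2.
\]
Therefore
\begin{equation}\label{EQ:key}
2\|\partial_tw_t\|_t^2=-f'(t)+e(t),\qquad e(t)=\int_X\varphi\,\rho_t\wedge\gamma\wedge\frac{\omega_t^{n-3}}{(n-3)!},
\end{equation}
with $e=0$ when $n=2$.

\step{2}{A bound for $e$.}
At a point, choose coordinates in which $\omega_t=i\sum dz_j\wedge d\bar z_j$ and $\gamma=i\sum\gamma_j\,dz_j\wedge d\bar z_j$. The forms $\omega=\omega_t-t\gamma$ and $\omega'=\omega_t+(1-t)\gamma$ are positive, so
\[
-\frac1{1-t}<\gamma_j<\frac1t.
\]
Apply (\ref{EQ:lubke}) on the hyperplane $z_j=0$ and use $\sum_aG_{aa}=0$. This gives
\[
\rho_t\wedge i\,dz_j\wedge d\bar z_j\wedge\frac{\omega_t^{n-3}}{(n-3)!}=\Bigl(\sum_{a,b\neq j}|G_{ab}|^2-|G_{jj}|^2\Bigr)\Vol_{\omega_t}.
\]
The bracket has absolute value at most $|G_t|^2$. With $\kappa(t)=\sqrt{\min(t,1-t)}$, we obtain
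\[
|e(t)|\leq\frac{n\,\delta Y}{2\,\kappa(t)^2}.
\]

\step{3}{Integration with a weight.}
This bound is not integrable, so we multiply (\ref{EQ:key}) by $\kappa$ before integrating. We have $\kappa(0)=\kappa(1)=0$, $\int_0^1|\kappa'|=\sqrt2$ and $\int_0^1\kappa^{-1}=2\sqrt2$. Thus
\[
2\int_0^1\kappa\,\|\partial_tw_t\|_t^2\,dt=\int_0^1(\kappa'f+\kappa e)\,dt\leq\frac{(2n+1)\,\delta Y}{\sqrt2}.
\]
By the Cauchy--Schwarz inequality,
\[
\Bigl(\int_0^1\|\partial_tw_t\|_t\,dt\Bigr)^2\leq(2n+1)\,\delta Y.
\]
Now $v_t=h_t^{-1}\dot h_t$ equals $w_t-(\lambda\varphi/n)\Id$, and
\[
\int_0^1\!\int_Xi\partial\varphi\wedge\dbar\varphi\wedge\Theta_t\,dt=\int_X\varphi\,(\Vol_\omega-\Vol_{\omega'})\leq\delta V.
\]
Hence
\begin{equation}\label{EQ:length}
\int_0^1\|\partial_tv_t\|_t\,dt\leq\sqrt{(2n+1)\delta Y}+\sqrt{\delta Y_0/n}\leq\sqrt{(2n+2)\,\delta\,\YM}.
\end{equation}

\step{4}{Conclusion.}
Solve $\dot g_t=g_tv_t/2$ with $g_0=\Id$. Then $g_t$ is an isometry from $h_t$ to $h_0$, and
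\[
\frac d{dt}\bigl(g_t\circ\nabla_{h_t}\circ g_t^{-1}\bigr)=\frac12\,g_t(\partial_tv_t-\dbar v_t)g_t^{-1}.
\]
Since $\chi\leq\omega_t$, the $\Theta_\chi$-norm of this form is at most $\|\partial_tv_t\|_t/\sqrt2$. The first estimate follows from (\ref{EQ:length}).

For the second, we have $\frac d{dt}\tr(F_{h_t}\wedge F_{h_t})=2\,\dbar\tr(\partial_tv_t\wedge F_{h_t})$. By Stokes' formula, its pairing with $\zeta$ is bounded by
\[
C_n\sup_X|d\zeta|_{\omega_t}\,\|\partial_tv_t\|_t\,\sqrt{\YM}.
\]
As $|d\zeta|_{\omega_t}\leq|d\zeta|_\chi$, (\ref{EQ:length}) gives (\ref{EQ:flat}).
\end{proof}

\subsection{Gauduchon metrics, multipolarisations and surfaces}

The next inequality does not require $X$ to be K\"ahler.

\begin{proposition}\label{PRO:gauduchon}
Let $\Theta$ and $\Theta'=\Theta+\ddb\xi$ be Gauduchon forms, where $\xi$ is a real $(n-2,n-2)$-form. If $h$ is $\Theta$-primitive and $h'$ is $\Theta'$-primitive, then
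\[
d_{\Theta+\Theta'}(\nabla_h,\nabla_{h'})^2\leq\int_X\xi\wedge(\rho_h-\rho_{h'}).
\]
\end{proposition}
\begin{proof}
Apply Lemma \ref{LEM:distance} to $(\Theta,h,h')$ and to $(\Theta',h',h)$. The two isometries are inverse to each other, so both inequalities concern the same difference of connections. Adding them gives
\[
d_{\Theta+\Theta'}(\nabla_h,\nabla_{h'})^2\leq2\int_XR(h',h)\wedge(\Theta-\Theta').
\]
We conclude by Stokes' formula and (\ref{EQ:BC}).
\end{proof}

\begin{corollary}\label{COR:surfaces}
Let $\Omega$ be a product of $n-2$ K\"ahler forms, and let $\omega$ and $\omega'=\omega+\ddb\varphi$ be K\"ahler. If $h$ is $(\Omega\wedge\omega)$-primitive and $h'$ is $(\Omega\wedge\omega')$-primitive, then
\[
d_{\Omega\wedge(\omega+\omega')}(\nabla_h,\nabla_{h'})^2\leq\osc\varphi\int_X\rho_h\wedge\Omega.
\]
In particular, when $n=2$, we have $d_{\omega+\omega'}(\nabla_\omega,\nabla_{\omega'})^2\leq\frac32\YM\osc\varphi$.
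\end{corollary}
\begin{proof}
Take $\xi=\varphi\Omega$. By Lemma \ref{LEM:HR}, the forms $\rho_h\wedge\Omega$ and $\rho_{h'}\wedge\Omega$ are non-negative. They have the same integral, which proves the first claim.

Let $n=2$, $\theta=\lambda\omega/2$ and $\delta=\osc\varphi$. The connections of the primitive metrics are at squared distance at most $\delta Y$. By (\ref{EQ:conformal}), the conformal factor $e^{\lambda\varphi/2}$ accounts for a squared distance of at most
\[
\frac{r\lambda^2}8\int_X\varphi\,(\omega^2-\omega'^2)\leq\frac{\delta Y_0}2.
\]
Finally, $(\sqrt Y+\sqrt{Y_0/2})^2\leq\frac32(Y+Y_0)$.
\end{proof}

\subsection{Optimality}

\begin{proposition}\label{PRO:optimal}
Each of the following occurs for a fixed line bundle on a flat torus $(X,\omega)$ and a sequence of K\"ahler metrics $\omega'_N=\omega+\ddb\varphi_N$. We write $d_N=d_\omega(\nabla_\omega,\nabla_{\omega'_N})$.
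\begin{enumerate}
\item We have $\omega/2\leq\omega'_N\leq2\omega$, $\osc\varphi_N\to0$ and $d_N^2\geq c\osc\varphi_N>0$, with $c$ independent of $N$. The curvatures do not converge in $L^1$.
\item We have $\omega'_N\geq\omega/2$ and $\varphi_N\to0$ in $L^p$ for all $p<\infty$, but $d_N$ does not tend to $0$.
\item We have $n=3$ and $\osc\varphi_N$ stays below any prescribed positive number, but $d_N\to\infty$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $X=T^n$, where $T=\C/2\pi\Z[i]$ carries the flat form $\omega_T$ of area $2\pi$. Let $\omega_j$ be its pull-back from the $j$-th factor, and let $\omega=\sum\omega_j$.

For the first two points, take a Hermitian line bundle with $iF_h=\omega_1-\omega_2$. If $\varphi$ depends only on $z_1$, then $he^{-\varphi}$ is Hermitian--Einstein for $\omega+\ddb\varphi$. By the equality case of (\ref{EQ:conformal}), $d_N^2=\frac12\|\partial\varphi_N\|^2_{\Theta_\omega}$.

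For (1), take $\varphi_N=\varepsilon N^{-2}\cos(N\operatorname{Re}z_1)$ with $\varepsilon$ small. For (2), let $g$ be a Green function on $T$, with a logarithmic pole and $\ddb g\geq-\omega_T$. Take for $N\varphi_N$ a regularised maximum of $g(z_1)$ and $-N^2$. Its Dirichlet energy is comparable to $N^2$, and it is bounded in every $L^p$.

For (3), let $\beta$ be the pull-back of $\omega_T$ by $z_1+z_2$, minus $\omega_1+\omega_2$. Take a line bundle with $iF_h=\beta$. The form $\beta$ is primitive for every product metric.

If $D\subset T$ is a small disc, there is a smooth form $\varpi\geq0$ in $[\omega_T]$ that vanishes on $D$ and whose potential has small oscillation. Let $\widehat\omega_N$ be the product metric equal to $N^{-2}\omega_T+(1-N^{-2})\varpi$ on the first two factors and to $\omega_T$ on the third. On $U=D^2\times T$, use the coordinates $(z_1,z_2,Nz_3)$. There $\widehat\omega_N=N^{-2}\omega^\flat$, where $\omega^\flat$ has constant coefficients independent of $N$.

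Let $x=\operatorname{Re}(Nz_3)$. Choose a real $p\in C_c^\infty(D^2)$ such that $\beta\wedge\ddb p=q\,\omega_1\wedge\omega_2$ with $q\not\equiv0$. For $\varepsilon>0$ small and independent of $N$, the form
\[
\omega'_N=\widehat\omega_N+\varepsilon N^{-2}\,\ddb(p\cos x)
\]
is K\"ahler. On $U$, we have $N^4\omega_N'^2=(\omega^\flat)^2+\varepsilon\,\ddb\xi$, where $\xi$ is compactly supported and has bounded derivatives in the new coordinates.

The Hermitian--Einstein metric for $\omega'_N$ is $he^{-u}$, where
\begin{equation}\label{EQ:example}
(\beta+\ddb u)\wedge\omega_N'^2=0.
\end{equation}
Write $\langle\cdot\rangle$ for the average over $U$, with norms taken in $\omega^\flat$. Multiplying (\ref{EQ:example}) by $u$ and integrating by parts over $X$ gives $\langle|du|^2\rangle\leq C\varepsilon\langle|du|\rangle$. Hence $\langle|du|\rangle\leq C\varepsilon$.

Now multiply (\ref{EQ:example}) by $N^4q\cos x$ and average over $U$. The term containing $\beta$ is $c_0\varepsilon+O(\varepsilon^2)$ with $c_0>0$. After integration by parts, the term containing $u$ is
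\[
\langle u\,q_1\cos x\rangle+O(\varepsilon^2)=-\langle u_x\,q_1\sin x\rangle+O(\varepsilon^2),
\]
for a fixed function $q_1(z_1,z_2)$. Thus, for small $\varepsilon$, we have $\langle|u_x|\rangle\geq c\varepsilon$ uniformly in $N$. Returning to the coordinate $z_3$, we get $d_N\geq c'\varepsilon N$.
\end{proof}

\section{Estimates around a fixed metric}\label{SEC:fixed}

Let $h_0$ be Hermitian--Einstein for a K\"ahler metric $\omega$. Let $\omega'=\omega+\ddb\varphi$ be K\"ahler, normalised by $0\leq\varphi\leq\delta=\osc\varphi$. We pass from $\Theta_\omega$ to $\Theta_{\omega'}$ through multipolarisations. Set
\[
\Theta_j=\frac{\omega^{n-1-j}\wedge\omega'^j}{(n-1)!}\quad(0\leq j\leq n-1),\qquad
\mu_j=\frac{\omega^{n-j}\wedge\omega'^j}{(n-1)!}\quad(0\leq j\leq n).
\]
The forms $\Theta_j$ are balanced and cohomologous. Each $\mu_j$ has mass $nV$, and
\[
\Theta_j\wedge\omega=\mu_j,\qquad\Theta_j\wedge\omega'=\mu_{j+1}.
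\]
The form $\theta$ will always be chosen so that $h_0$ is $\Theta_0$-primitive. We write $B=\sup_X|G_{h_0}|_\omega$ and $M_j(h)=M_{\Theta_j}(h,h_0)$. By Proposition \ref{PRO:KH} and Lemma \ref{LEM:distance}, each $M_j$ attains its minimum at a $\Theta_j$-primitive metric.

\subsection{Changing one factor of the polarisation}

\begin{lemma}\label{LEM:factor}
Let $j\geq1$, let $h$ be any metric, and define $K$ by $G_h\wedge\Theta_j=K\mu_{j+1}$. Then
\[
M_j(h)\geq M_{j-1}(h)-\frac\delta2\Bigl(\int_X|K|^2\mu_{j+1}+C_nB^2V\Bigr).
\]
\end{lemma}
\begin{proof}
Let $\Omega=\omega^{n-1-j}\wedge\omega'^{j-1}/(n-1)!$, so that $\Theta_{j-1}=\Omega\wedge\omega$ and $\Theta_j=\Omega\wedge\omega'$. By (\ref{EQ:BC}),
\[
M_j(h)-M_{j-1}(h)=\frac12\int_X\varphi\,(\rho_h-\rho_{h_0})\wedge\Omega.
\]
Lemma \ref{LEM:HR} gives $\rho_h\wedge\Omega\geq-|K|^2\mu_{j+1}$. Since $\Omega$ is strongly positive, we also have $\rho_{h_0}\wedge\Omega\leq C_nB^2\,\omega^2\wedge\Omega$. It remains to use $0\leq\varphi\leq\delta$ and $\int_X\omega^2\wedge\Omega=nV$.
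\end{proof}

\begin{theorem}\label{THE:own}
We have $d_{\omega'}(\nabla_\omega,\nabla_{\omega'})^2\leq C_nV\sup_X|F_{h_0}|_\omega^2\,\delta$.
\end{theorem}
\begin{proof}
Take $\theta=\lambda\omega/n$. Applying Lemma \ref{LEM:factor} to a $\Theta_j$-primitive metric gives
\[
\min M_j\geq\min M_{j-1}-C_nB^2V\delta.
\]
Since $\min M_0=0$, we get $\min M_{n-1}\geq-C_nB^2V\delta$. This minimum is attained at the metric $k'=h'e^{\lambda\varphi/n}$ of (\ref{EQ:twist}). By Lemma \ref{LEM:distance},
\[
d_{\omega'}(\nabla_{k'},\nabla_{h_0})^2\leq2M_{\Theta_{n-1}}(h_0,k')=-2\min M_{n-1}\leq C_nB^2V\delta.
\]
By (\ref{EQ:conformal}),
\[
d_{\omega'}(\nabla_{k'},\nabla_{h'})^2\leq\frac{r\lambda^2}{2n^2}\int_X\varphi\,(\mu_{n-1}-\mu_n)\leq\frac{r\lambda^2}{2n}V\delta.
\]
We conclude because $\sup_X|F_{h_0}|_\omega^2=B^2+r\lambda^2/n$.
\end{proof}

\subsection{Bounds on the Hermitian--Einstein metric}

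Assume now that $\E$ is stable of rank $r\geq2$, and take $\theta=\frac ir\tr F_{h_0}$. Let $\Hm$ be the set of metrics $h=h_0e^s$ with $\tr s=0$. For $h\in\Hm$, the form $G_h$ is the trace-free part of $iF_h$. We measure the size of $h$ by the function
\[
\sigma(h)=\log\frac{\tr e^s}r.
\]
As a function of the trace-free matrix $s$, it has a unique and non-degenerate minimum at $0$, and it grows linearly. Hence it is comparable to $\min(|s|,|s|^2)$, with constants depending only on $r$.

\begin{theorem}\label{THE:coercive}
There are $\varepsilon,C>0$, depending only on $\omega$ and $\E$, such that for all $h\in\Hm$,
\[
M_{\Theta_{\omega'}}(h,h_0)\geq\varepsilon\int_X\sigma(h)\,\mu_n-C\delta.
\]
In particular, the metric $h'\in\Hm$ that is conformal to the Hermitian--Einstein metric for $\omega'$ satisfies $\int_X\sigma(h')\mu_n\leq C\delta/\varepsilon$.
\end{theorem}
\begin{proof}
The second claim follows from the first, since $h'$ is $\Theta_{n-1}$-primitive and so $M_{n-1}(h')\leq M_{n-1}(h_0)=0$. For a suitable $\varepsilon$, we prove by induction on $j$ that
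\begin{equation}\label{EQ:induction}
J_j(h):=M_j(h)-\varepsilon\int_X\sigma(h)\,\mu_{j+1}\geq-C\delta\qquad\text{for all }h\in\Hm.
\end{equation}

\step{1}{The choice of $\varepsilon$.}
We have $\psi(x)\geq c/(1+|x|)$, so (\ref{EQ:donaldson}) gives
\[
M_0(h)\geq c\int_X\frac{|\nabla_{h_0}s|^2}{\sqrt{1+|s|^2}}\,\mu_0\geq c\int_X|\nabla_{h_0}u|^2\mu_0,\qquad u=\frac s{(1+|s|^2)^{1/4}}.
\]
Since $\E$ is simple, it has no non-zero parallel trace-free endomorphism. The last integral therefore dominates a multiple of $\int_X|u|^2\mu_0$. As $|u|^2$ is comparable to $\sigma(h)$, there is $\varepsilon>0$ such that
\begin{equation}\label{EQ:base}
M_0(h)\geq\varepsilon\int_X\sigma(h)\,\mu_0\qquad\text{for all }h\in\Hm.
\end{equation}

\step{2}{Reduction to metrics with bounded mean curvature.}
Fix $j$ and define $K_h$ by $G_h\wedge\Theta_j=K_h\mu_{j+1}$. Write $\|K_h\|$ for its norm in $L^2(\mu_{j+1})$. The operator $\beta\mapsto\beta\wedge\Theta_j/\mu_{j+1}$ on $(1,1)$-forms is the trace with respect to a Hermitian metric on $X$. Thus
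\[
h^{-1}\dot h=-K_h
\]
is Donaldson's heat flow for that metric, normalised to have fixed determinant. It exists for all time on any compact Hermitian manifold \cite{Zhang}.

Let $P=e^s/\tr e^s$. It is positive, has trace one, and is self-adjoint for both $h_0$ and $h$. Along the flow, $\dot\sigma=-\tr(PK_h)$, so
\[
\frac d{dt}M_j=-\|K_h\|^2,\qquad\frac d{dt}J_j\leq-\|K_h\|^2+\varepsilon\sqrt{nV}\,\|K_h\|.
\]
Since $M_j$ is bounded below, there is a first time at which $\|K_h\|\leq\varepsilon\sqrt{nV}$. Until then, $J_j$ decreases. It is therefore enough to prove (\ref{EQ:induction}) when $\|K_h\|\leq\varepsilon\sqrt{nV}$, which we assume from now on.

\step{3}{Changing the measure.}
With $g=e^s$, the identity $F_h-F_{h_0}=\dbar(g^{-1}\partial_{h_0}g)$ gives
\[
\ddb\tr g=\tr\bigl(g(G_{h_0}-G_h)\bigr)+i\tr(g^{-1}\partial_{h_0}g\wedge\dbar g).
\]
By the Cauchy--Schwarz inequality, as in \cite[Lemma 3.1]{Sim}, we deduce that
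\begin{equation}\label{EQ:subharmonic}
\ddb\sigma(h)\wedge\Theta_j\geq\tr\bigl(P(G_{h_0}-G_h)\bigr)\wedge\Theta_j\geq-B\mu_j-|K_h|\,\mu_{j+1}.
\end{equation}
Since $-\delta\leq\varphi-\delta\leq0$, it follows that
\begin{equation}\label{EQ:measure}
\int_X\sigma(h)\,(\mu_{j+1}-\mu_j)=\int_X(\varphi-\delta)\,\ddb\sigma(h)\wedge\Theta_j\leq nV(B+\varepsilon)\,\delta.
\end{equation}

\step{4}{Conclusion.}
For $j=0$, (\ref{EQ:induction}) follows from (\ref{EQ:base}) and (\ref{EQ:measure}). For $j\geq1$, we apply in turn Lemma \ref{LEM:factor}, the induction hypothesis and (\ref{EQ:measure}):
\[
M_j(h)\geq M_{j-1}(h)-C_1\delta\geq\varepsilon\int_X\sigma(h)\,\mu_j-C_2\delta\geq\varepsilon\int_X\sigma(h)\,\mu_{j+1}-C_3\delta.
\]
All constants are independent of $\omega'$. The case $j=n-1$ is the theorem.
\end{proof}

\begin{corollary}\label{COR:sup}
If $A^{-1}\omega^n\leq\omega'^n\leq A\omega^n$ and $\delta\leq1$, then $h'=h_0e^s$ satisfies $\sup_X|s|\leq C\delta^\alpha$, where $C$ and $\alpha>0$ depend only on $\omega$, $\E$ and $A$.
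\end{corollary}
\begin{proof}
By \cite{GPSS}, these metrics $\omega'$ satisfy a uniform Sobolev inequality
\[
\|u\|_{L^{2q}}^2\leq C\bigl(\|du\|_{L^2}^2+\|u\|_{L^2}^2\bigr)
\]
for some $q>1$. By Nash's argument, their heat kernels at time $\tau\leq1$ are bounded by $C\tau^{-m}$, where $m=q/(q-1)$.

Let $u=\sigma(h')+B(\delta-\varphi)\geq\sigma(h')\geq0$. Apply (\ref{EQ:subharmonic}) with $j=n-1$ and $K_{h'}=0$. It gives $\ddb u\wedge\Theta_{n-1}\geq-B\mu_n$, so the $\omega'$-Laplacian of $u$ is bounded below. By Theorem \ref{THE:coercive}, $\int_Xu\,\mu_n\leq C\delta$. Comparing $u$ with its image under the heat semigroup, we get
\[
u\leq C\tau+C\tau^{-m}\delta.
\]
Taking $\tau=\delta^{1/(m+1)}$ proves the claim with $\alpha=1/(2m+2)$.
\end{proof}

This completes the proof of Theorem \ref{THE:2}.

\section{Walls and Uhlenbeck limits}\label{SEC:walls}

\subsection{Sufficiently smooth bundles}

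\begin{proof}[Proof of Theorem \ref{THE:3}]
Write $\omega=\omega_a+\ddb\varphi$, where $a=[\omega]-[\omega_0]$ and $\omega_a=\omega_0+\gamma_a$. For small $a$, the form $\omega_a$ is K\"ahler, and $\Theta_{\omega_a}-\Theta_{\omega_0}=O(|a|)$ in every $C^k$ norm.

By \cite[Theorem 3]{Del}, the sheaf $\Gr_{[\omega]}(\E)$ is then locally free, and it has an $\omega_a$-HYM connection $\nabla_a$ with
\[
\|\nabla_a-\nabla_{\omega_0}\|_{C^{1,1/2}}\leq C\sqrt{|a|}.
\]
In particular, the curvature of $\nabla_a$ is bounded uniformly in $a$. Theorem \ref{THE:own}, applied to $\omega_a$ and to the polystable bundle $\Gr_{[\omega]}(\E)$, gives
\[
d_\omega(\nabla_\omega,\nabla_a)^2\leq C\osc\varphi.
\]
The pointwise bound on $\nabla_a-\nabla_{\omega_0}$ gives
\[
d_\omega(\nabla_a,\nabla_{\omega_0})^2\leq C|a|\int_X\omega_0\wedge\Theta_\omega.
\]
The last integral depends only on $[\omega]$, so it is bounded. We conclude by the triangle inequality.
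\end{proof}

\subsection{Limits with bubbling}

When bubbling occurs, the curvature is unbounded, and we need the topological constants of Theorem \ref{THE:universal}.

\begin{proposition}\label{PRO:transfer}
Let $\widetilde\omega_k$ be K\"ahler metrics that converge smoothly to a K\"ahler metric $\omega_0$. Let $\omega_k=\widetilde\omega_k+\ddb\varphi_k\geq c\omega_0$, with $\osc\varphi_k\to0$. Let $\nabla_k$ be $\omega_k$-HYM connections on a fixed Hermitian bundle, and let $\widetilde\nabla_k$ be $\widetilde\omega_k$-HYM connections in the same complex gauge orbits.

If $\widetilde\nabla_k$ converges on an open set, then $\nabla_k$ converges there to the same limit. Moreover, the difference of the two forms $\tr(F\wedge F)$ tends to zero as a current on $X$.
\end{proposition}
\begin{proof}
The holomorphic bundle defined by $\nabla_k$ is polystable for $[\omega_k]=[\widetilde\omega_k]$, so $\widetilde\nabla_k$ exists. The energies $\YM$ are bounded, because the smooth bundle is fixed and the classes converge to a K\"ahler class. For large $k$, apply Theorem \ref{THE:universal} with $\chi=\min(c,\frac12)\,\omega_0$.

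It gives global isometries $g_k$ such that $g_k\circ\nabla_k\circ g_k^{-1}-\widetilde\nabla_k\to0$ in $L^2(X,\omega_0)$. We compose them with the isometries that make $\widetilde\nabla_k$ converge. The last claim follows from (\ref{EQ:flat}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{THE:4}]
For (1), take $\widetilde\omega_k=\omega_0$. The connections $\widetilde\nabla_k$ are HYM for a fixed K\"ahler metric on a fixed bundle. By \cite{Nak} and \cite[Theorem 4.3.3]{Tian}, a subsequence converges smoothly modulo gauge, outside a closed set of finite $(2n-4)$-dimensional measure. The forms $\tr(F\wedge F)$ converge to that of the limit plus $8\pi^2$ times an effective analytic cycle. Proposition \ref{PRO:transfer} transfers both conclusions to $\nabla_k$.

For (2), take $\widetilde\omega_t=\omega_0+t\gamma$. These metrics converge smoothly to $\omega_0$. By the main theorem of \cite{Kle}, along a sequence $t_k\to0$, their HYM connections converge modulo gauge outside a proper analytic subset. The limiting bundle extends to the reflexive sheaf $\Gr_{[\omega_0]}(\E)^{\vee\vee}$. We conclude again by Proposition \ref{PRO:transfer}.
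\end{proof}

\end{document}
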